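\documentclass[aps,pra,reprint]{revtex4-2}
\usepackage{amsfonts,amsmath,amssymb,bm,hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\nB}{n_{\rm B}}

\begin{document}

\title{The quantum limit of quickest change detection of transmission loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weak entanglement added to laser pulses is known to speed up homodyne detection of a drop in transmissivity, from $\eta_1$ to $\eta_2$, by a factor of up to $1/(1-\eta_1)$. We show that a further factor $(\nB+\frac12)\ln(1+1/\nB)$ is available, where $\nB$ is the thermal occupation of the environment, still with vanishingly few quantum photons per pulse. We prove that no protocol, even one with non-Gaussian probes and quantum feedback, does better by more than a relative $O(1/N)$ at $N$ photons per pulse. For a weak tap on a pure-loss channel, we find the optimal latency to be $(1-\eta_1)/[N(\sqrt{\eta_1}-\sqrt{\eta_2})^2]$. For weak taps, both limits can be reached while data flow at any rate below the Holevo capacity, and without pre-shared entanglement if the quantum capacity is positive.
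\end{abstract}
\maketitle

{\em Introduction}---A tap on an optical link reveals itself as a sudden increase in loss. Guha, John, Gong and Basu~\cite{Guha2025} showed that a squeezed pulse spread thinly over many laser pulses lets a homodyne receiver notice the increase sooner, by a factor approaching the inverse of the pre-change loss. They left open the value of non-Gaussian probes and the best tradeoff with the communications rate. Their proposal has been extended to networks~\cite{Zheng2025}, and loss-change detection with squeezed light has been demonstrated~\cite{Expt2026}. Gong and Guha~\cite{Gong2025} obtained a larger gain by making every pulse one half of a pre-shared two-mode squeezed vacuum (TMSV), read out by a two-mode squeezer and a photon counter. In their scheme all the transmitted light is nonclassical.

How far such gains can go has remained open. The limits of Refs.~\cite{Fanizza2023,John2025} optimize the receiver for a fixed probe, and Ref.~\cite{Girardi2026} treats fixed Gaussian states under Gaussian measurements. Huang {\em et al.}~\cite{Huang2026} bound adaptive, energy-constrained channel discrimination by the Belavkin--Staszewski divergence, which is generally not attainable.

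In this Letter, we give a transceiver that uses one TMSV per long block of laser pulses. It outperforms the scheme of Ref.~\cite{Guha2025} at every noise level, and that of Ref.~\cite{Gong2025} at low noise. We then show that, for weak taps, it costs no communications rate and can deliver its own entanglement through the monitored channel. Finally, we prove a bound on all protocols allowed by quantum mechanics. For the link considered in Ref.~\cite{Guha2025}, with $10^{-3}$ thermal photons, the gain over unaugmented homodyne detection rises from $10$ to over $34$, which is within $1\%$ of that bound.

{\em Quickest change detection}---Alice sends Bob one optical mode per time slot. The channel is $\cL_1$ before an unknown slot $n_c$, and $\cL_2$ from then on. In a general {\em protocol}, the two parties share an arbitrary quantum memory. After each slot they apply any joint operation to the memory and the received mode, decide whether to raise the alarm, and prepare the next mode. Let $n_d$ be the slot of the alarm. We require the average run length (ARL), which is the mean of $n_d$ when there is no change, to be at least $\gamma$. The latency is~\cite{Pollak1985}
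\begin{equation}
\tau=\sup_{n_c}E[\,n_d-n_c+1\mid n_d\ge n_c\,].
\end{equation}
Likewise, let $\cE$ be the supremum over $n_c$ of the mean number of photons sent in slots $n_c,\dots,n_d$, given $n_d\ge n_c$. A family of protocols has {\em power} $N$ if $\cE\le(N+o(1))\tau$ in the limit considered. This covers any transmitter that sends a mean of at most $N$ photons per slot until the alarm. It also covers independent blocks of $n\ll\tau$ slots with $nN$ photons each, and alarms at block ends, because then $\cE\le N(\tau+n)$.

A family {\em achieves} $S$ if $\liminf_{\gamma\to\infty}(\ln\gamma)/\tau\ge S$. We write $S^*(N)$ for the supremum of the values achievable at power $N$. Suppose that blocks of $n$ slots give independent outcomes, with distribution $P_1$ before the change and $P_2$ after it. By Lorden's theorem~\cite{Lorden1971}, the cumulative sum (CUSUM) test~\cite{Page1954} then achieves $S=D(P_2\|P_1)/n$, where $D$ is the relative entropy. The block that contains the change adds at most $n$ slots to the latency.

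{\em Baseline problem setup}---The channel $\cL_j$ maps $\hat a$ to $\hat b=\sqrt{\eta_j}\,\hat a+\sqrt{1-\eta_j}\,\hat e$. Here $0\le\eta_2<\eta_1<1$ are known, and $\hat e$ is thermal with mean photon number $\nB$. We write
\begin{equation}
\delta=\sqrt{\eta_1}-\sqrt{\eta_2},\quad
\kappa=\frac{\delta^2}{1-\eta_1},\quad
\beta=\ln\Big(1+\frac1{\nB}\Big),
\end{equation}
and $g(x)=(x+1)\ln(x+1)-x\ln x$. A {\em weak tap} means small $\delta$ at fixed $\eta_1$, $\nB$ and $N$.

Laser pulses with homodyne detection achieve $S\simeq2\delta^2N/[1+2(1-\eta_1)\nB]$. The scheme of Ref.~\cite{Guha2025} squeezes the temporal mode that carries the laser light. This lowers the homodyne variance towards $(1-\eta_1)(2\nB+1)/4$, and so, with vanishing quantum energy per pulse, approaches
\begin{equation}
S_{\rm hom}=\frac{2\kappa N}{2\nB+1}.
\label{eq:hom}
\end{equation}
Appendix~\ref{app:latency} shows that every protocol that homodynes each pulse on arrival has
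\begin{equation}
S\le S_{\rm hom}+\kappa/(1-\eta_1).
\label{eq:hombound}
\end{equation}
Thus neither non-Gaussian light nor networks of squeezers, both suggested in Ref.~\cite{Guha2025}, can raise the coefficient of $N$. To go further, the receiver must change.

{\em Idler-assisted transmitter}---For each block of $n$ slots, Alice holds the signal mode of one TMSV with $N_S=nN_a=\sinh^2r$ photons. For now, Bob holds the idler $\hat a_I$. Alice spreads the signal mode evenly over the block with a Green Machine~\cite{Guha2011,Cui2025}, and displaces each pulse by $\sqrt{N-N_a}$. Bob's inverse Green Machine collects the light into a single mode $\hat b$. Using a displacement and a two-mode squeezer, he counts the photons in
\begin{equation}
\hat c=\frac{\hat b-\sqrt{\eta_1}\,(\alpha+\lambda\hat a_I^\dagger)}{\sqrt u},
\qquad u=1-\eta_1\lambda^2,
\label{eq:c}
\end{equation}
where $\lambda=\tanh r$ and $\alpha^2=n(N-N_a)$. The spreading is that of Ref.~\cite{Guha2025}, the nulling is Kennedy's~\cite{Kennedy1973}, and the squeezer--counter pair is that of Ref.~\cite{Gong2025}. In combination, one TMSV amplifies the nulling residual of an entire block by $1/u$, while adding no pre-change counts of its own.

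Under $\cL_j$, the mode $\hat c$ is in a displaced thermal state (Appendix~\ref{app:stats}), with amplitude $d_j$ and thermal photon number $m_j$ given by
\begin{equation}
\begin{aligned}
d_1&=0, & m_1&=(1-\eta_1)\nB/u,\\
d_2^2&=\delta^2\alpha^2/u,\quad & m_2&=[\delta^2N_S+(1-\eta_2)\nB]/u.
\end{aligned}
\label{eq:stats}
\end{equation}
Let $\nB>0$. The pre-change count is geometric. The post-change count has mean $\bar m=[\delta^2nN+(1-\eta_2)\nB]/u$, and hence entropy at most $g(\bar m)$. The CUSUM test therefore achieves
\begin{equation}
\frac{\bar m\ln(1+1/m_1)-g(\bar m)}{n}
\;\xrightarrow{\,n\to\infty\,}\;
\frac{\delta^2N}{u}\ln\Big(1+\frac1{m_1}\Big).
\label{eq:ach}
\end{equation}
The limit is taken at fixed squeezing, so $N_a\to0$.

For $\nB=0$, Bob raises the alarm at the first count, and there are no false alarms. A post-change block gives a count with probability
\begin{equation}
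q=1-\frac{e^{-d_2^2/(1+m_2)}}{1+m_2}\sim\frac{\delta^2nN}{u}\quad(\delta\to0),
\label{eq:click}
\end{equation}
and $\tau\le n+n/q$. Since $u\to1-\eta_1$ as $r$ grows, we obtain the following.

{\bf Result 1.} {\em With arbitrarily small $N_a$, the idler-assisted transceiver (a) achieves every $S<\beta\kappa N$ if $\nB>0$, and (b) for any $\epsilon>0$ and all sufficiently small $\delta$, has $\tau\le(1+\epsilon)/(\kappa N)$ with no false alarms if $\nB=0$.}

The gain over Eq.~\eqref{eq:hom} is
\begin{equation}
\frac{\beta\kappa N}{S_{\rm hom}}
=\Big(\nB+\frac12\Big)\ln\Big(1+\frac1{\nB}\Big)>1,
\end{equation}
which is unbounded as $\nB\to0$. Table~\ref{tab} gives an example. In the same limit, the quantum relative entropy of the $N$-photon TMSV probe is asymptotic to $\beta\delta^2N(1+N)/[1+(1-\eta_1)N]$~\cite{Gong2025}. Result~1 exceeds it by the factor
\begin{equation}
1+\frac{\eta_1}{(1-\eta_1)(1+N)}.
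\end{equation}
At $\eta_1=0.9$, this is $5.5$ for $N=1$ and $1.09$ for $N=100$. In the latter case the TMSV probe needs $26$~dB of squeezing and an idler for every pulse.

\begin{table}[t]
\caption{Values of $S$, evaluated from closed forms, for the link of Ref.~\cite{Guha2025} ($N=100$, $\eta_1=0.9$, $\eta_2=0.85$) with $\nB=10^{-3}$. They describe the limit $\gamma\to\infty$, in which the latency is long compared with a block.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lr}
Laser pulses, homodyne & $0.14$\\
Laser pulses, best receiver & $0.66$\\
Ref.~\cite{Guha2025}, 15 dB of squeezing & $1.11$\\
Ref.~\cite{Guha2025}, unlimited squeezing & $1.43$\\
Any transmitter, homodyne, Eq.~\eqref{eq:hombound} & $\le1.50$\\
This work, 15 dB of squeezing, Eq.~\eqref{eq:ach} & $2.64$\\
This work, unlimited squeezing & $4.94$\\
Any protocol, Eq.~\eqref{eq:main} & $\le4.99$
\end{tabular}
\end{ruledtabular}
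\end{table}

Nulling is more sensitive to local-oscillator errors than homodyne detection is~\cite{Guha2025}. Independent circular Gaussian errors of $n_\epsilon$ photons per pulse add $n_\epsilon/u$ to $m_1$ and $m_2$. At strong squeezing, Eq.~\eqref{eq:ach} then still exceeds $2\kappa N$ whenever $\nB+n_\epsilon/(1-\eta_1)<1/(e^2-1)\approx0.16$.

{\em Joint communications and change-detection}---We have so far assumed that Bob knows the pulse amplitudes and already holds the idler. For a weak tap, both assumptions can be removed. Alice puts the TMSV signal in the temporal mode defined by her codeword. She sends the idler through the same channel, in a few extra slots protected by a quantum code. Bob decodes the message almost without disturbing the light, and then nulls the decoded codeword. These steps fail with error exponents that do not shrink with $\delta$, whereas the exponent they must preserve is $O(\delta^2)$.

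Let $C=g(\eta_1N+(1-\eta_1)\nB)-g((1-\eta_1)\nB)$ be the classical capacity of $\cL_1$ at power $N$~\cite{Giovannetti2014}. Appendix~\ref{app:joint} proves the following.

{\bf Result 2.} {\em Fix $\eta_1$, $\nB$, $N>0$, $R<C$ and $\epsilon>0$. For all sufficiently small $\delta$, there are protocols of power $N$, with at most $\epsilon$ quantum photons per slot and no feedback, that send messages at rate $R$ with block error probability below $\epsilon$, wherever the change occurs, and
\begin{itemize}
\item[(a)] if $\nB>0$, achieve $S=(1-\epsilon)\beta\kappa N$;
\item[(b)] if $\nB=0$, have $\tau\le(1+\epsilon)/(\kappa N)$, for any prescribed ARL $\gamma(\delta)$ with $\ln\gamma=o(\delta^{-2})$.
\end{itemize}
They need no pre-shared entanglement if $\cL_1$ has positive quantum capacity.}

The last condition holds if $\ln[\eta_1/(1-\eta_1)]>g(\nB)$~\cite{Holevo2001,WildeQi2018}. This includes pure loss with $\eta_1>1/2$, and $\eta_1=0.9$ with $\nB\le2.8$.

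Result~2(b) applies to the model of Ref.~\cite{Guha2025} itself: a pure-loss link that carries data, with no shared entanglement. It replaces the latency $(\ln\gamma)/(2\kappa N)$ found there by $1/(\kappa N)$. It also improves, by the factor $1/(1-\eta_1)$, on the ideal Kennedy receiver with unmodulated laser light. That receiver has infinite relative entropy, but its latency is $1/(1-e^{-\delta^2N})$.

{\em Quantum limit of quickest change detection}---To bound all protocols, we bound the evidence that one slot can add, as in the amortization approach to channel discrimination~\cite{Wilde2020}. Let $\rho$ and $\sigma$ be any two states of the input mode and a memory, and let $\hat n=\hat a^\dagger\hat a$. For $\nB>0$, Appendix~\ref{app:chain} proves the chain rule
\begin{equation}
D(\cL_2(\rho)\|\cL_1(\sigma))\le D(\rho\|\sigma)+\kappa\,(\beta\Tr\rho\hat n+\xi),
\label{eq:chain}
\end{equation}
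where
\begin{equation}
\xi=\frac1{1-\eta_2}+\frac{2\eta_1\beta\nB}{1-\eta_1}\le\frac3{1-\eta_1}.
\label{eq:xi}
\end{equation}
The proof interpolates between the Choi operators of the two channels. Its main observation is that conjugating one of them by imaginary powers of the other gives a multiple of the Choi operator of a third attenuator. We sum Eq.~\eqref{eq:chain} over the slots between the change and the alarm (Appendix~\ref{app:latency}), and combine the outcome with Result~1.

{\bf Result 3.} {\em For all $\nB>0$, $N>0$ and $0\le\eta_2<\eta_1<1$,}
\begin{equation}
\beta\kappa N\;\le\;S^*(N)\;\le\;\beta\kappa N+\kappa\xi .
\label{eq:main}
\end{equation}

The relative gap is $\xi/(\beta N)$. It vanishes for bright pulses at any noise level, and for low noise at any brightness, uniformly in the size of the tap. Gong and Guha found the coefficient $\beta\kappa$ for the TMSV probe as $N\to\infty$, and conjectured that this probe is the best two-mode Gaussian state~\cite{Gong2025}. We do not decide that conjecture at finite $N$. However, Result~3 shows that no probe of any kind improves their coefficient, and that it is available at every $N$ with almost purely classical light.

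On a pure-loss channel the relative entropy can be infinite, so a different measure of evidence is needed. Appendices~\ref{app:pure} and~\ref{app:latency} prove the following.

{\bf Result 4.} {\em If $\nB=0$, every protocol satisfies}
\begin{equation}
\cE\;\ge\;\frac1\kappa\Big[1-4\,(\tau/\gamma)^{1/3}\Big].
\label{eq:pure}
\end{equation}

So, when false alarms are rare, a mean of at least $1/\kappa$ photons must enter the tapped channel before the alarm. Let $\delta\to0$ with $\gamma\delta^2\to\infty$. Any family with $\tau=O(1/\kappa)$ then has $\tau/\gamma\to0$, so Results~1(b) and~4 give the optimal latency,
\begin{equation}
\tau_{\min}\sim\frac{1-\eta_1}{N(\sqrt{\eta_1}-\sqrt{\eta_2})^2}.
\end{equation}
The closest earlier bound that we know of concerns the photons absorbed in discriminating two transparencies~\cite{Mitchison2001}. Equation~\eqref{eq:pure} counts only the photons sent under the post-change hypothesis.

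{\em Conclusions and outlook}---The inverse pre-change loss is the limit of homodyne detection, but not of quantum mechanics. We have located the quantum limit to within an additive constant on thermal-loss channels, and asymptotically exactly for weak taps on pure-loss channels. For weak taps, approaching it costs no communications rate.

Several questions remain. We have not closed the gap $\kappa\xi$ in Eq.~\eqref{eq:main}, which matters for dim pulses in strong noise, nor shown that Eq.~\eqref{eq:pure} is tight for strong taps. Result~2 is an existence statement. It uses collective decoding and quantum error correction, and we have not estimated how small $\delta$ must be. Structured receivers for it, and the tradeoff between rate and latency for strong taps, are left for future work.

\appendix

\section{Statistics of the counted mode}
\label{app:stats}

Let $\hat a_S$ be the TMSV signal mode. Identical attenuators commute with passive interferometers, so
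$\hat b=\sqrt{\eta_j}(\alpha+\hat a_S)+\sqrt{1-\eta_j}\,\hat e$. Equation~\eqref{eq:c} gives $[\hat c,\hat c^\dagger]=1$ and
\begin{align}
\sqrt u\,\hat c={}&\sqrt{\eta_j}\,(\hat a_S-\lambda\hat a_I^\dagger)+\sqrt{1-\eta_j}\,\hat e\nonumber\\
&+(\sqrt{\eta_j}-\sqrt{\eta_1})(\alpha+\lambda\hat a_I^\dagger).
\end{align}
The state is Gaussian. It is invariant under a common phase rotation of $\hat a_S$, $\hat a_I^\dagger$ and $\hat e$, so $\hat c$ is in a displaced thermal state. The operator $\hat a_S-\lambda\hat a_I^\dagger$ annihilates the TMSV, and $\lambda^2\langle\hat a_I\hat a_I^\dagger\rangle=N_S$. This gives Eq.~\eqref{eq:stats}. The count $K$ has mean $d_j^2+m_j$ and variance $m_j(m_j+1)+d_j^2(2m_j+1)$.

The same calculation applies to any known codeword $\bm\alpha\in\mathbb C^n$. One places the signal in the temporal mode $\bm\alpha/\|\bm\alpha\|$ and sets $\alpha=\|\bm\alpha\|$.

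\section{Joint communications and change-detection}
\label{app:joint}

Here we prove Result~2. Fix $N_S$ and a small $\epsilon'>0$. Set $N'=(1-3\epsilon')N$, $n_0=(1-\eta_1)\nB+\epsilon'$ and $R'=(1+\epsilon')R$. We take $\epsilon'$ small enough that
\begin{equation}
R'<\chi\equiv g(\eta_1N'+n_0)-g(n_0).
\end{equation}
Below, $E_0,\dots,E_3$ are positive constants. Neither they nor the meaning of ``large $n$'' in the first three subsections depend on $\delta$, once $\delta$ is small enough.

\subsection{The classical code}

Let $\omega_\alpha$ be the thermal state of $n_0$ photons displaced by $\sqrt{\eta_1}\alpha$. Let $\bar\omega$ be its average over a circular Gaussian $\alpha$ of variance $N'$. The random coding bound~\cite{Hayashi2007,Cheng2023} states that $W$ independently drawn codewords of length $n$ have mean error probability at most
\begin{equation}
4W^s\big(E\,\Tr\omega_\alpha^{1-s}\bar\omega^s\big)^n,\qquad 0<s<1.
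\end{equation}
The expectation is $1-s\chi+o(s)$, so the bound decays exponentially for $W=2\lceil e^{nR'}\rceil$ and a small $s$. Discard the codewords with large error or atypical energy. For large $n$, this leaves at least $e^{nR'}$ codewords $\bm\alpha_x$, with product output states $\omega_x$, and a measurement $\{\Lambda_x\}$ such that
\begin{equation}
\Tr\omega_x(1-\Lambda_x)\le e^{-nE_1},\quad
\Big|\frac{\|\bm\alpha_x\|^2}{nN'}-1\Big|\le\epsilon'.
\end{equation}
Bob uses the measurement $\Lambda'_x=\mathcal N^\dagger(\Lambda_x)$, where $\mathcal N$ adds $\epsilon'$ photons of Gaussian noise to each mode. This only defines the measurement operators; no noise is physically added.

\subsection{Robustness of the code}

With the idler traced out, the TMSV signal acts as a Gaussian displacement $z$, of variance $N_S$, in one temporal mode. Each post-change slot also adds an independent Gaussian displacement $y_i$ of variance $(\eta_1-\eta_2)\nB\le2\delta\nB$. So, wherever the change occurs, $\mathcal N$ maps the received state to a mixture of copies of $\omega_x$ displaced by vectors $\bm v$ with
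\begin{equation}
\|\bm v\|\le\delta\|\bm\alpha_x\|+|z|+\|\bm y\|.
\end{equation}
Let $p$ and $p_{\bm v}$ be the Gaussian $P$-functions of $\omega_x$ and of its displaced copy. Then $\int p_{\bm v}^2/p=e^{2\|\bm v\|^2/n_0}$. By the Cauchy--Schwarz inequality, the error probability given $\bm v$ is at most $e^{\|\bm v\|^2/n_0-nE_1/2}$. The total error is therefore at most
\begin{equation}
e^{-nE_1/4}+\Pr\big[\|\bm v\|^2>nn_0E_1/4\big]\le e^{-nE_2}
\end{equation}
for small $\delta$ and large $n$, by the Gaussian tail bounds for $z$ and $\bm y$.

\subsection{Delivery of the idler}

Suppose that $\cL_1$ has positive quantum capacity, and set $2p_0=(2e)^{-50}$. Some finite block code then simulates a qubit channel within $p_0$ of the identity in diamond norm, with strict inequality. By truncation, we may take its photon number to be bounded. By continuity in $\eta$, for small $\delta$ the distance is at most $2p_0$ for every pattern of $\cL_1$ and $\cL_2$ in the block.

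Concatenate $k$ such blocks with an outer code that has at least $k/2$ logical qubits and corrects any errors on $\lfloor k/50\rfloor$ qubits. Such codes exist for large $k$~\cite{Calderbank1996}. Write the $i$th qubit channel as ${\rm id}+\Theta_i$ and expand the tensor product. A term with between $1$ and $k/50$ factors $\Theta_i$ is a signed sum of correctable channels whose signs add to zero, so it vanishes after decoding. The terms with more factors have total norm at most $2^k(2p_0)^{k/50}=e^{-k}$.

Take $k$ proportional to $n$, small enough that this code uses at most $\epsilon'n$ slots and $\epsilon'nN$ photons. Alice truncates the idler to at most $n$ photons, which changes the state by $O(\lambda^n)$ in trace norm. She encodes it in $\lceil\log_2(n+1)\rceil\le k/2$ qubits. For large $n$, Bob's state is then within $e^{-nE_3}$ of the state he would hold with a pre-shared idler.

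For large $n$ we also have $N_S\le\epsilon'nN$. A block thus has at most $(1+\epsilon')n$ slots and at most $nN$ photons, of which at most $2\epsilon'nN$ are quantum. Its rate is at least $R$.

\subsection{The test}

Bob applies the instrument with Kraus operators $\sqrt{\Lambda'_x}$. He then measures the count $K$ of Appendix~\ref{app:stats} for the decoded codeword. The gentle measurement lemma~\cite{Winter1999} states that $\Tr\rho\Lambda\ge1-\varepsilon$ and $0\le\Lambda\le1$ imply $\|\rho-\sqrt\Lambda\rho\sqrt\Lambda\|_1\le\sqrt{8\varepsilon}$. Hence, in blocks wholly before or after the change, the probability of any event for $K$ is within $e^{-nE_0}$ of its ideal value. With independent uniform messages, different blocks are independent.

For $\nB>0$, let $\beta_u=\ln(1+1/m_1)$. Bob records whether $K\ge K_0\equiv(1-2\epsilon')\delta^2nN'/u$. Take $\delta$ small enough that $\beta_u\delta^2N'/u\le E_0$. Before the change, the event has probability $p\le2e^{-\beta_uK_0}$. After the change, its probability $q$ tends to $1$ as $n\to\infty$, by Chebyshev's inequality. The relative entropy of the recorded bit is at least $q\ln(1/p)-\ln2$. So CUSUM achieves any value below
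\begin{equation}
\frac{(1-2\epsilon')\,\beta_u\delta^2N'}{(1+\epsilon')\,u}.
\end{equation}
This tends to $\beta\kappa N$ as $\epsilon'\to0$ and $N_S\to\infty$, which proves (a).

For $\nB=0$, take $n=\lceil\ln(\gamma/\delta^3)/E_0\rceil$, so that $n\to\infty$ and $n\delta^2\to0$ as $\delta\to0$. Bob raises the alarm when $K\ge1$. A pre-change block triggers it with probability at most $\delta^3/\gamma$, so the ARL exceeds $\gamma$. By the exact expression in Eq.~\eqref{eq:click}, a post-change block triggers it with probability $q\ge(1-\epsilon'-o(1))\delta^2nN'/u$, and $q\to0$. Since $\tau\le(1+\epsilon')n(1+1/q)$, part (b) follows.

\section{Derivation of the chain rule}
\label{app:chain}

We prove Eq.~\eqref{eq:chain}, assuming that its right side is finite. Interpolation proofs of data processing go back to Uhlmann~\cite{Uhlmann1977}. Hirschman's refinement of the three-lines theorem~\cite{Hirschman1952}, followed by a derivative at the boundary, was applied to entropy inequalities in Refs.~\cite{Junge2018,Sutter2017}. Here the channel itself varies across the strip.

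\subsection{Choi operators of attenuators}

Let $I$ be a copy of the input mode $A$, and let $B$ be the output mode. For $|\zeta|<1$ and $0<t<1$, define
\begin{equation}
J(\zeta,t)=\frac{(1-t)\,t^{\hat c^\dagger\hat c}}{1-|\zeta|^2},\qquad
\hat c=\frac{\hat b-\zeta\hat a_I^\dagger}{\sqrt{1-|\zeta|^2}}.
\end{equation}
This operator is bounded, positive and injective. Put $n_t=t/(1-t)$. Expanding the thermal state of $\hat c$ in displacement operators gives
\begin{equation}
J(\zeta,t)=\!\int\!\frac{d^2v}{\pi}\,e^{-(1-|\zeta|^2)(n_t+\frac12)|v|^2}\hat D_I(\zeta\bar v)\otimes\hat D_B(v).
\label{eq:weyl}
\end{equation}
Its expectation in the coherent state $\ket{\bar\alpha}$ of $I$ is the thermal state of $(1-|\zeta|^2)n_t$ photons displaced by $\zeta\alpha$. Therefore $J(\zeta,t)$ is the Choi operator $\sum_{kl}\ket k\bra l\otimes\cL(\ket k\bra l)$ of the attenuator $\cL$ with amplitude transmission $\zeta$ and environment $n_t$. In particular, $\Tr_BJ(\zeta,t)=1$. Equivalently, for any mode $\hat c=x\hat b+x'\hat a_I^\dagger$ with $|x|^2-|x'|^2=1$,
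\begin{equation}
\Tr_B\big[(1-t)\,t^{\hat c^\dagger\hat c}\big]=|x|^{-2}.
\label{eq:ptrace}
\end{equation}
From now on, $t=e^{-\beta}$ and $J_j=J(\sqrt{\eta_j},t)$, with associated modes $\hat c_j$.

Let $\tanh r_j=\sqrt{\eta_j}$ and $\Delta=r_1-r_2$. The mode $\hat d$ defined by $\hat d^\dagger=\cosh r_1\,\hat a_I^\dagger-\sinh r_1\,\hat b$ is independent of $\hat c_1$, and
\begin{equation}
\hat c_2=\cosh\Delta\;\hat c_1+\sinh\Delta\;\hat d^\dagger .
\end{equation}
The map $X\mapsto J_1^{-iy/2}XJ_1^{iy/2}$ multiplies $\hat c_1$ by $e^{-i\beta y/2}$ and fixes $\hat d$. It changes the coefficient of $\hat b$ in $\hat c_2$ to $\cosh\Delta\cosh r_1\,(e^{-i\beta y/2}-w)$, where
\begin{equation}
w=\tanh\Delta\tanh r_1=\frac{\sqrt{\eta_1}\,\delta}{1-\sqrt{\eta_1\eta_2}}\in(0,1).
\end{equation}
Equation~\eqref{eq:ptrace} now shows that, for real $y$,
\begin{equation}
\Tr_B\big[J_1^{-iy/2}J_2J_1^{iy/2}\big]=\frac{(1-w)^2}{|1-we^{i\beta y/2}|^2}\equiv e^{U(iy)}
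\label{eq:key}
\end{equation}
is a multiple of the identity. With $a_k=k\beta/2$, we extend $U$ to the strip $0\le\theta\le1$ by
\begin{equation}
U(\theta+iy)=2\sum_{k\ge1}\frac{w^k}{k}\Big[\frac{\sinh(a_k(1-\theta))}{\sinh a_k}\cos(a_ky)-1+\theta\Big].
\label{eq:U}
\end{equation}
This function is bounded, continuous and harmonic. It agrees with Eq.~\eqref{eq:key} at $\theta=0$ and vanishes at $\theta=1$.

\subsection{An analytic family of maps}

For an operator $P$ on $IB$ with $\Tr_BPP^\dagger$ bounded, define $V_P:A\to B\otimes(IB)$ in the Fock basis by $\bra{b,e}V_P\ket k=\bra{k,b}P\ket e$. Then $\|V_P\|^2=\|\Tr_BPP^\dagger\|$. If $G=PQ^\dagger$ for two such operators, the map
\begin{equation}
\Phi_G(X)=V_Q^\dagger(X\otimes1)V_P
\label{eq:Phi}
\end{equation}
satisfies $\bra l\Phi_G(X)\ket k=\Tr[X\bra kG\ket l]$. So it depends only on $G$, and $\Phi_{J_j}=\cL_j^\dagger$. All these maps act as the identity on the memory.

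For $0\le{\rm Re}\,z\le1$, let $\Phi_z$ be the map associated with
\begin{equation}
G_z=J_2^{1-z/2}J_1^{z/2}.
\end{equation}
For ${\rm Re}\,z>0$, this factorization is admissible by Eq.~\eqref{eq:ptrace}. For $z=iy$, take $P=J_2^{1/2}$ and $Q^\dagger=J_2^{(1-iy)/2}J_1^{iy/2}$. Then $\|V_Q\|^2=e^{U(iy)}$ by Eq.~\eqref{eq:key}, so
\begin{equation}
\Phi_{iy}(X)^\dagger\Phi_{iy}(X)\le e^{U(iy)}\cL_2^\dagger(X^\dagger X).
\label{eq:left}
\end{equation}
For $z=1+iy$, take $P=J_2^{(1-iy)/2}J_1^{iy/2}$ and $Q=J_1^{1/2}$. Then $PP^\dagger=J_2$ and $\|V_P\|=1$, so
\begin{equation}
\Phi_{1+iy}(X)\Phi_{1+iy}(X)^\dagger\le\cL_1^\dagger(XX^\dagger).
\label{eq:right}
\end{equation}

We also need $Y_\theta=\Phi_\theta(1)=(\Tr_BG_\theta)^{\rm T}$. Let $\nu=\sum_j(1-\eta_j)(n_{t_j}+\frac12)$. Equation~\eqref{eq:weyl} and Parseval's relation give
\begin{multline}
\Tr_B\big[J(\sqrt{\eta_2},t_2)J(\sqrt{\eta_1},t_1)\big]
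=\int\frac{d^2v}\pi e^{-\nu|v|^2}\hat D_I(-\delta\bar v)\\
=\frac1{\nu+\delta^2/2}\Big(1-\frac{\delta^2}{\nu+\delta^2/2}\Big)^{\hat a_I^\dagger\hat a_I}.
\end{multline}
Put $s=\theta/2$, $t_1=t^s$ and $t_2=t^{1-s}$. Restoring the scalar factors in $J_1^s$ and $J_2^{1-s}$ yields $Y_\theta=\mu\,\phi^{\hat n}$, where
\begin{align}
\mu&=(1-t)(1-\eta_1)^{1-s}(1-\eta_2)^s/\Omega,\nonumber\\
\phi&=1-\delta^2(1-t^s)(1-t^{1-s})/\Omega,\nonumber\\
\Omega&=(1-\eta_1)(t^s-t)+(1-\eta_2)(t^{1-s}-t)\nonumber\\
&\quad+(1-\sqrt{\eta_1\eta_2})(1-t^s)(1-t^{1-s}).
\end{align}
Expanding at $s=0$, we find $\phi=1-s\beta\kappa+O(s^2)$ and $\mu=1-sh_0+O(s^2)$, with
\begin{equation}
h_0=\beta\,\frac{\nB(\eta_1-\eta_2)+\sqrt{\eta_1}\,\delta}{1-\eta_1}+\ln\frac{1-\eta_1}{1-\eta_2}.
\label{eq:h0}
\end{equation}

\subsection{The interpolation inequality}

Write $\rho'=\cL_2(\rho)$ and $\sigma'=\cL_1(\sigma)$. We claim that, for $0<\theta<1$,
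\begin{equation}
\big\|\sigma^{\theta/2}Y_\theta\,\rho^{(1-\theta)/2}\big\|_2^2\le e^{U(\theta)}\Tr\rho'^{\,1-\theta}\sigma'^{\,\theta}.
\label{eq:interp}
\end{equation}
Let $\Pi_1$ and $\Pi_2$ project onto finitely many eigenvectors of $\sigma'$ and $\rho'$, respectively. Let $\rho_i,\ket{e_i}$ and $\sigma_j,\ket{f_j}$ be the eigenvalues and eigenvectors of $\rho$ and $\sigma$. Let $O$, with $\|O\|_2=1$, be a finite linear combination of those $\ket{f_j}\bra{e_i}$ with $\rho_i,\sigma_j>0$. For $\varepsilon>0$, set
\begin{align}
X_z&=(\sigma'+\varepsilon)^{(\theta-z)/2}\,\Pi_1\Pi_2\,(\rho'+\varepsilon)^{(z-\theta)/2},\nonumber\\
F(z)&=\Tr\big[\rho^{(1-z)/2}O^\dagger\sigma^{z/2}\,\Phi_z(X_z)\big],\nonumber\\
M&=\big\|(\sigma'+\varepsilon)^{\theta/2}\,\Pi_1\Pi_2\,(\rho'+\varepsilon)^{(1-\theta)/2}\big\|_2^2 .
\end{align}
For rank-one $X$, a matrix element of $\Phi_G(X)$ equals a matrix element of $G$ between two fixed vectors. These are obtained by contracting the memory index, and have finite norm by the Cauchy--Schwarz inequality. So $F$ is a finite sum of matrix elements of $G_z$, with entire coefficients that are bounded on the strip. It is therefore bounded and continuous on the strip, and analytic inside it.

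The Cauchy--Schwarz inequality and Eqs.~\eqref{eq:left} and~\eqref{eq:right} give
\begin{align}
|F(iy)|^2&\le e^{U(iy)}\|X_{iy}\,\rho'^{1/2}\|_2^2\le e^{U(iy)}M,\nonumber\\
|F(1+iy)|^2&\le\|\sigma'^{1/2}X_{1+iy}\|_2^2\le M.
\end{align}
The function $\ln|F|^2-U$ is subharmonic and bounded above. By the maximum principle on a strip, $|F(\theta)|^2\le e^{U(\theta)}M$.

Now $X_\theta=\Pi_1\Pi_2$ does not depend on $\varepsilon$, and $\lim_{\varepsilon\to0}M\le\Tr\rho'^{\,1-\theta}\sigma'^{\,\theta}$. As $\Pi_1,\Pi_2\uparrow1$, Eq.~\eqref{eq:Phi} shows that $\Phi_\theta(\Pi_1\Pi_2)\to Y_\theta$ strongly. Taking the supremum over $O$ proves Eq.~\eqref{eq:interp}.

\subsection{The limit $\theta\to0$}

For $\rho_i>0$ and all $j$, define the arrays
\begin{align}
\psi_{ij}&=\sqrt{\rho_i}\,\langle f_j|e_i\rangle,\qquad
\psi^\theta_{ij}=\sqrt{\rho_i}\,\bra{f_j}Y_\theta\ket{e_i},\nonumber\\
\ell_{ij}&=\ln(\rho_i/\sigma_j),\qquad
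\varphi_{ij}=\min\{e^{-\theta\ell_{ij}},2\}-1 .
\end{align}
Then $D(\rho\|\sigma)=\sum|\psi_{ij}|^2\ell_{ij}$. This sum converges absolutely, because it is finite and $\sum|\psi_{ij}|^2e^{-\ell_{ij}}\le1$. The left side of Eq.~\eqref{eq:interp} is at least
\begin{equation}
\|\psi^\theta\|^2+\sum\varphi_{ij}|\psi^\theta_{ij}|^2 .
\label{eq:lhs}
\end{equation}
We have $|\varphi_{ij}|\le\min\{1,2\theta|\ell_{ij}|\}$. For small $\theta$, $|Y_\theta-1|$ is at most a constant times $\min\{1,\theta(\hat n+1)\}$. Dominated convergence then gives
\begin{gather}
\|\psi^\theta\|^2=1-\theta(h_0+\beta\kappa\Tr\rho\hat n)+o(\theta),\nonumber\\
\sum\varphi_{ij}|\psi_{ij}|^2=-\theta D(\rho\|\sigma)+o(\theta),\nonumber\\
\|\psi^\theta-\psi\|^2=o(\theta),\qquad\sum\varphi_{ij}^2|\psi_{ij}|^2=o(\theta).
\end{gather}
By the last line, replacing $\psi^\theta$ with $\psi$ in the second term of Eq.~\eqref{eq:lhs} costs only $o(\theta)$. On the right side of Eq.~\eqref{eq:interp}, $(1-\Tr\rho'^{\,1-\theta}\sigma'^{\,\theta})/\theta\to D(\rho'\|\sigma')$ by monotone convergence. Since $U(0)=0$, we obtain
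\begin{equation}
D(\rho'\|\sigma')\le D(\rho\|\sigma)+\beta\kappa\Tr\rho\hat n+h_0+\partial_\theta U(0).
\end{equation}

It remains to bound the constant. Put $x=w/(1-w)=\sqrt{\eta_1}\,\delta/(1-\eta_1)$. We use $\coth a_1=1+2\nB$ and $\coth a_k\ge1$ in Eq.~\eqref{eq:U}:
\begin{align}
\partial_\theta U(0)&=-\beta\sum_{k\ge1}w^k\coth a_k-2\ln(1-w)\nonumber\\
&\le-\beta x-2\beta\nB w-2\ln(1-w).
\end{align}
Add Eq.~\eqref{eq:h0}, and use $\eta_1-\eta_2\le2\sqrt{\eta_1}\,\delta$ and $1-w=(1-\eta_1)/(1-\sqrt{\eta_1\eta_2})$. The terms $\beta x$ cancel, leaving
\begin{align}
h_0+\partial_\theta U(0)&\le2\beta\nB(x-w)+\ln\frac{(1-\sqrt{\eta_1\eta_2})^2}{(1-\eta_1)(1-\eta_2)}\nonumber\\
&\le2\beta\nB x^2+\ln\Big(1+\frac\kappa{1-\eta_2}\Big)\le\kappa\xi .
\end{align}
This proves Eq.~\eqref{eq:chain}. The inequality in Eq.~\eqref{eq:xi} follows from $\beta\nB\le1$.

\section{A chain rule for the pure-loss channel}
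\label{app:pure}

For $\Gamma>0$ and positive trace-class operators $\rho,\sigma$, let
\begin{equation}
H(\rho,\sigma)=\inf_X\big\{\Tr\rho(1-X)^\dagger(1-X)+\Gamma\Tr\sigma XX^\dagger\big\},
\label{eq:H}
\end{equation}
where $X$ ranges over bounded operators. This functional appears in Kosaki's formula for the relative entropy~\cite{Kosaki1986}. It has three elementary properties.

First, it does not decrease when a channel $\mathcal N$ acts on both arguments: take $X=\mathcal N^\dagger(X')$ and use the Kadison--Schwarz inequality. Second, it is additive over classical branches, since pinching $X$ does not increase the cost. Third, $H(\rho,\rho)\ge\Gamma/(1+\Gamma)$ for a state $\rho$, since the cost is at least $|1-\Tr\rho X|^2+\Gamma|\Tr\rho X|^2$.

For $\nB=0$, we claim that
\begin{equation}
H(\cL_2(\rho),\cL_1(\sigma))\ge H(\rho,\sigma)-\kappa\Tr\rho\hat n .
\label{eq:Hchain}
\end{equation}
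Let $V_j$ be the beamsplitter isometry of $\cL_j$, from the input to the output and the environment. Let $Z=\zeta^{\hat e^\dagger\hat e}$ act on the environment, with
\begin{equation}
\zeta=\frac{\sqrt{(1-\eta_1)(1-\eta_2)}}{1-\sqrt{\eta_1\eta_2}}<1 .
\end{equation}
Then $V_1^\dagger ZV_2=\phi^{\hat n}$ and $V_1^\dagger Z^2V_1=\omega^{\hat n}$, where now
\begin{equation}
1-\phi=\frac{\delta^2}{1-\sqrt{\eta_1\eta_2}},\qquad
1-\omega=\frac{(1-\eta_1)\delta^2}{(1-\sqrt{\eta_1\eta_2})^2}.
\end{equation}
Thus $(1-\phi)^2/(1-\omega)=\kappa$. Also $\phi^2\le\omega$, because $V_2$ is an isometry.

Given $X'$ on the output and the memory, put $X=V_1^\dagger(X'\otimes Z)V_2$. Since $\|ZV_2\|\le1$,
\begin{equation}
XX^\dagger\le\cL_1^\dagger(X'X'^\dagger).
\label{eq:XX}
\end{equation}
Let $f(0)=0$ and $f(k)=(1-\phi^k)/\sqrt{1-\omega^k}$ for $k\ge1$. Then
\begin{equation}
1-X=\begin{pmatrix}\sqrt{1-\omega^{\hat n}}&\;V_1^\dagger Z\end{pmatrix}
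\begin{pmatrix}f(\hat n)\\(1-X')V_2\end{pmatrix}.
\end{equation}
The row times its adjoint is the identity, so the row has norm one. Hence
\begin{equation}
(1-X)^\dagger(1-X)\le f(\hat n)^2+\cL_2^\dagger\big((1-X')^\dagger(1-X')\big).
\label{eq:1X}
\end{equation}
By the Cauchy--Schwarz inequality and $\phi^2\le\omega$,
\begin{equation}
f(k)^2=\kappa\,\frac{\big(\sum_{l<k}\phi^l\big)^2}{\sum_{l<k}\omega^l}\le\kappa k .
\end{equation}
Inserting Eqs.~\eqref{eq:XX} and~\eqref{eq:1X} into Eq.~\eqref{eq:H}, and minimizing over $X'$, proves Eq.~\eqref{eq:Hchain}.

\section{From chain rules to latency bounds}
\label{app:latency}

We use a window argument, as in Ref.~\cite{Lai1998}, and may assume that $\tau$ and $\cE$ are finite. Fix an integer $m\ge1$. There is a slot $k$ such that, with no change,
\begin{equation}
p\equiv\Pr[\,n_d<k+m\mid n_d\ge k\,]\le m/\gamma .
\end{equation}
Otherwise $\Pr[n_d>lm]<(1-m/\gamma)^l$ for every $l\ge1$, and the ARL would be below $\gamma$. If instead $n_c=k$, Markov's inequality shows that the same conditional probability is $q\ge1-\tau/m$.

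Condition on $n_d\ge k$, and follow the protocol for $m$ slots. Let $\rho$ be its state if $n_c=k$, and $\sigma$ its state if there is no change. The two are equal at the start. Each splits into a classical branch that has raised the alarm and one that is still running. We freeze the first branch, so that only the second uses the channel. All operations between slots are the same for $\rho$ and $\sigma$.

{\em Result 3.} Apply Eq.~\eqref{eq:chain} to the normalized running branch in each slot, weighted by its probability under $\rho$. Use data processing between slots. The final relative entropy is then at most $\beta\kappa\cE+\kappa\xi\tau$. It is at least that of the alarm bit, which is at least $q\ln(1/p)-\ln2$. For $\tau\le m\le\gamma$, this gives the nonasymptotic bound
\begin{equation}
\beta\kappa\cE+\kappa\xi\tau\ge\Big(1-\frac\tau m\Big)\ln\frac\gamma m-\ln2 .
\label{eq:finite}
\end{equation}
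If $\tau>(\ln\gamma)^2$, then $(\ln\gamma)/\tau$ is negligible. Otherwise, take $m=\lceil(\ln\gamma)^3\rceil$ and use $\cE\le(N+o(1))\tau$. This proves the upper bound in Eq.~\eqref{eq:main}.

{\em Homodyne receivers.} The homodyne outcome can be generated by measuring the input quadrature, with result $x$, and then drawing a Gaussian variable of mean $\sqrt{\eta_j}\,x$ and variance $v_j=(1-\eta_j)(2\nB+1)/4$. Keeping $x$ can only increase the relative entropy. So one slot adds at most
\begin{equation}
\frac{\delta^2\langle x^2\rangle_\rho}{2v_1}+\frac12\Big(\frac{v_2}{v_1}-1-\ln\frac{v_2}{v_1}\Big)
\le\frac{2\kappa\Tr\rho\hat n}{2\nB+1}+\frac\kappa{1-\eta_1}.
\end{equation}
Here we used $\langle x^2\rangle_\rho\le\Tr\rho\hat n+\frac12$, and bounded the second term by $(v_2/v_1-1)^2/4\le\eta_1\kappa/(1-\eta_1)$. The argument leading to Eq.~\eqref{eq:finite} now gives Eq.~\eqref{eq:hombound}.

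{\em Result 4.} By Eq.~\eqref{eq:Hchain} and the three properties of $H$, the final states satisfy $H\ge1-1/\Gamma-\kappa\cE$. Taking $X$ to be the projector onto the alarm branch gives $H\le1-q+\Gamma p$. Therefore
\begin{equation}
\kappa\cE\ge1-\frac1\Gamma-\frac\tau m-\frac{\Gamma m}\gamma .
\end{equation}
Equation~\eqref{eq:pure} is trivial if $\gamma<\tau$. Otherwise, it follows on choosing $\Gamma=(\gamma/\tau)^{1/3}$ and $m=\lceil\Gamma\tau\rceil\le2\Gamma\tau$.

\end{document}
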